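\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{Realization}[Lemma]{Realization}
\newtheorem*{convention}{Convention}
\newtheorem*{question}{Question}

\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}\newcommand{\F}{\mathbb F}\newcommand{\PP}{\mathbb P}
\newcommand{\fA}{\mathfrak A}\newcommand{\fS}{\mathfrak S}\newcommand{\cN}{\mathcal N}
\newcommand{\la}[1]{\langle #1\rangle}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Out}{Out}\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\NS}{NS}\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Hom}{Hom}
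\DeclareMathOperator{\SO}{SO}\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\art}{art}

\begin{document}
\title[Symplectic groups on K3 surfaces over prime fields]{Finite symplectic groups acting on $K3$ surfaces over prime fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
\noindent We classify the finite groups which act faithfully and symplectically on a $K3$ surface over $\Q$, over $\R$, and over an arbitrary field of characteristic $p>11$, with all automorphisms defined over the ground field.
\end{abstract}
\maketitle

\section{Introduction}
Finite groups of symplectic automorphisms of $K3$ surfaces have been studied since Nikulin \cite{Ni1} determined the abelian ones. Over $\C$, Mukai \cite{Mu} showed that they are the subgroups of the eleven \emph{Mukai groups}
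\[
L_2(7),\ \fA_6,\ \fS_5,\ \fA_{4,4},\ H_{192},\ N_{72},\ M_9,\ T_{48},\ T_{192},\ F_{384},\ M_{20}.
\]
In characteristic $p>11$, Dolgachev and Keum \cite{DK} and Ohashi and Sch\"utt \cite{OS} found that up to ten further groups, depending on $p$, have to be added. These act only on the superspecial $K3$ surface. Non-symplectic extensions of the maximal groups were determined by Brandhorst and Hashimoto \cite{BH} over $\C$ and by Friesen \cite{Fri} on the superspecial surface. In all of these results the ground field is algebraically closed. We remove this hypothesis.

\begin{question}
Let $k$ be a field. Which finite groups act faithfully and symplectically on a $K3$ surface over $k$, by automorphisms defined over $k$?
\end{question}

\noindent We say that such a group is \emph{realized over $k$}. For curves of genus one, the same question asks for the possible torsion subgroups of elliptic curves over $k$. Our first result is the answer for $k=\Q$. Let $T_{96}=(Q_8*Q_8):3$ be the subgroup of index two in $T_{192}$.

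\begin{Theorem}\label{mainQ}
For a finite group $G$ the following are equivalent.
\begin{itemize}
\item[(i)] $G$ is realized over $\Q$.
\item[(ii)] $G$ is realized over $\R$.
\item[(iii)] $G$ is realized over $\C$ and contains none of $Q_{16}$, $2\times Q_8$ and $T_{96}$.
\item[(iv)] $G$ is a subgroup of one of the eleven groups
\[
L_2(7),\ \fA_6,\ \fS_5,\ \fA_{4,4},\ H_{192},\ N_{72},\ M_9,\ T_{48},\ 2^4:D_5,\ 4^2:\fS_3,\ 2\wr 4 .
\]
\end{itemize}
\end{Theorem}

\noindent This gives sharp bounds for all finite groups, symplectic or not. For comparison, the largest order over $\C$ is $3840$, by a theorem of Kond\=o (see \cite{BH}).

\begin{Corollary}\label{bound}
Let $X$ be a $K3$ surface over $\Q$ and let $G$ be a finite group of automorphisms of $X$ defined over $\Q$. Then $|G|\le 720$ and $|G|$ divides $2^7\cdot3^2\cdot5\cdot7$. Neither number can be lowered.
\end{Corollary}

\noindent In characteristic $p>11$ we answer the question for every field. Let $O_{48}$ be the binary octahedral group.

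\begin{Theorem}\label{mainp}
Let $k$ be a field of characteristic $p>11$ and let $G$ be a finite group which is realized over $\bar k$. Then $G$ fails to be realized over $k$ if and only if $k$ does not contain $\F_{p^2}$ and one of the following holds:
\begin{itemize}
\item[(i)] $G\cong M_{21}$;
\item[(ii)] $p\equiv\pm11 \bmod 24$ and $G$ contains $O_{48}$.
\end{itemize}
\end{Theorem}

\noindent Both exceptions occur for infinitely many $p$. The three Mukai groups which are missing over $\Q$ are realized over $\F_p$ for every $p>11$.

The proofs compare isometries of the invariant lattice with outer automorphisms of $G$. In \cite{BH,Fri}, such isometries give non-symplectic automorphisms which normalize $G$. Here they give Galois automorphisms, and these have to centralize $G$. Section \ref{descent} turns this into a criterion for descent by means of complex multiplication. Section \ref{zero} proves Theorem \ref{mainQ} and Corollary \ref{bound}. Section \ref{positive} proves Theorem \ref{mainp}. There a suitable Frobenius is found among the $p$-neighbours of a ternary lattice for the Mukai groups, and among the reflections of a binary lattice for the other groups.

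Several ideas come from earlier work. The lattice description of real $K3$ surfaces, which relates real structures to antisymplectic involutions, is due to Nikulin \cite{Ni2}. Symplectic groups commuting with such an involution were studied in \cite{Fra,MO,BHo}. The equivalence of (ii), (iii) and (iv) in Theorem \ref{mainQ} could presumably be extracted from the computer classification in \cite{BHo}, and we give a direct proof. Fields of definition of $K3$ surfaces of Picard number 20 were studied by Sch\"utt \cite{Sc}, and Taelman \cite{Ta} described ordinary $K3$ surfaces over finite fields by lattices with a Frobenius. Our use of a Niemeier lattice for the superspecial surface follows Kond\=o \cite{Ko}.

We do not treat the characteristics $p\le 11$, and for non-symplectic groups we prove only Corollary \ref{bound}.

\begin{convention}
Groups are named as in \cite{Mu,OS}. The cyclic group of order $n$ is written $n$, and $D_n$ is dihedral of order $2n$. The group $2^4:D_5$ is the preimage of $D_5$ in $M_{20}=\F_4^2:\SL_2(\F_4)$. In $4^2:\fS_3$, the group $\fS_3$ permutes the triples in $(\Z/4)^3$ with sum zero. The regular wreath products $2\wr4$ and $2\wr 2^2$ have order $64$. Root lattices are written $\mathsf A_n,\mathsf D_n,\mathsf E_n$.
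\end{convention}

\tableofcontents

\section{Preliminaries}
\subsection{Lattice theory}
For an even lattice $L$ we write $A_L=L^\vee/L$ for the discriminant group, $q$ or $q_L$ for its quadratic form, $L[a]$ for the rescaled lattice and $\hat L=L\otimes\hat\Z$. Diagonal lattices are written $\la{a_1,\dots,a_n}$. If $G$ acts on $L$, then $L^G$ is the invariant lattice and $L_G$ is its orthogonal complement. We use the gluing theory of \cite{Ni2}. In particular, isometries of two primitive sublattices which are orthogonal complements of each other extend to the whole lattice if and only if they are compatible with the gluing map.

\subsection{Symplectic actions}
Let $X$ be a $K3$ surface over an algebraically closed field of characteristic $0$ or $p>11$. A non-trivial symplectic automorphism of finite order has order $2,3,4,5,6,7$ or $8$, and it has respectively
\begin{equation}\label{fix}
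8,\ 6,\ 4,\ 4,\ 2,\ 3,\ 2
\end{equation}
fixed points \cite{Ni1,DK}. The stabilizer of a point in a finite symplectic group embeds into $\SL_2$, so it contains at most one involution.

\begin{Lemma}\label{Q16}
Let $Q_{16}$ act symplectically on $X$ and let $g\in Q_{16}$ have order $8$. Then $g$ has trace $\sqrt2$ on the tangent space at one of its fixed points and trace $-\sqrt2$ at the other. Both points are fixed by $Q_{16}$.
\end{Lemma}
\begin{proof}
The two traces satisfy $t_i^2=2$, and the Lefschetz formula for $\mathcal O_X$ reads $\sum 1/(2-t_i)=2$. If $t_1=t_2$, the left side is $2+t_1$. So the traces differ. The group $Q_{16}$ conjugates $g$ to $g^{\pm1}$, so it cannot exchange the two points.
\end{proof}

\begin{Theorem}[{\cite{Mu}, \cite[Theorem 5.2]{DK}, \cite[Theorem 1.1]{OS}}]\label{known}
A finite group is realized over $\C$ if and only if it embeds into a Mukai group, if and only if it embeds into $M_{23}$ with at least five orbits on $24$ points.

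A finite group is realized over an algebraically closed field of characteristic $p>11$ if and only if it embeds into a Mukai group, or into a group in Table \ref{four} for which the product of the four orbit lengths is not a square modulo $p$. A group which embeds into no Mukai group acts only on the superspecial $K3$ surface.
\end{Theorem}

\subsection{Mukai groups}
Let a Mukai group $G$ act symplectically on a complex $K3$ surface with second cohomology $\Lambda$. Then $L=\Lambda^G$ is positive definite of rank $3$, and $\Lambda_G$ is negative definite without roots.

\begin{Theorem}[{\cite[Theorem 5.1]{Ha}, \cite[Section 4, Table 1]{BH}}]\label{hashimoto}
There is an exact sequence $1\to G\to O(\Lambda_G)\to O(A_L)\to1$. The lattices in Table \ref{inv} occur as $L$. Except for $L_2(7)$, each of them is unique in its genus.
\end{Theorem}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.5}
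\begin{tabular}{|c|c|c||c|c|c|}
\hline
$G$&$L$&$\SO(L)$&$G$&$L$&$\SO(L)$\\\hline
$L_2(7)$&$\sm{2&1\\1&4}\oplus\la{28}$&$D_2$&$F_{384}$&$\la{4,8,8}$&$D_4$\\
$M_9$&$\la2\oplus\mathsf A_2[6]$&$D_6$&$\fA_{4,4}$&$\sm{8&4&4\\4&8&2\\4&2&8}$&$D_4$\\
$T_{48}$&$\la2\oplus\mathsf A_2[8]$&$D_6$&$M_{20}$&$\sm{4&0&2\\0&4&2\\2&2&12}$&$D_4$\\
$T_{192}$&$\la4\oplus\mathsf A_2[4]$&$D_6$&&&\\\hline
\end{tabular}
\medskip
\caption{Invariant lattices. For $\fA_{4,4}$ one has $|O(A_L)|=128$.}\label{inv}
\end{table}

\noindent The exact sequence defines a homomorphism
\[
\psi\colon O(A_L)\longrightarrow\Out(G).
\]
Its kernel consists of the elements which lift to an isometry of $\Lambda_G$ commuting with $G$. We also apply $\psi$ to isometries of $L$ and $\hat L$.

Let $h\in L$ be primitive and choose an orientation of $T=h^\perp\subset L$. By the surjectivity of the period map and the Torelli theorem, there is a $K3$ surface $X_h$ with cohomology $\Lambda$, transcendental lattice $T$ and ample class $h$, on which $G$ acts symplectically.

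\begin{Lemma}\label{torelli}
Let $\tilde\rho\in O(\Lambda)$ extend $\rho\in\SO(L)$. If $\rho(h)=h$, then $\tilde\rho$ is induced by an automorphism of $X_h$. If $\rho(h)=-h$, it is induced by an antiholomorphic automorphism. If $\psi(\rho)=1$, then $\tilde\rho$ can be chosen to commute with $G$; it then has the same order as $\rho$ when $G$ has trivial centre.
\end{Lemma}
\begin{proof}
In the first case $\rho$ preserves the orientation of $T$, and in the second it reverses it. Apply the Torelli theorem to $X_h$, respectively to $X_h$ and its complex conjugate. The last statement follows from Theorem \ref{hashimoto}.
\end{proof}

\section{A criterion for descent}\label{descent}
The surface $X=X_h$ has Picard number $20$, so it is defined over $\bar\Q$ \cite{SI}. For $H\subset G$, let $\Gamma(H)$ be the group of semilinear automorphisms of $X$ over $\bar\Q$ which fix $h$ and commute with $H$. This is a profinite group with an exact sequence
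\begin{equation}\label{gamma}
1\longrightarrow Z\longrightarrow\Gamma(H)\longrightarrow\Gal(\bar\Q/\Q),
\end{equation}
where $Z$ is the centralizer of $H$ in the finite group $\Aut(X,h)$. By Galois descent, $H$ is realized over $\Q$ if the last map has a continuous section.

Put $d=\det T$ and $K=\Q(\sqrt{-d})$, so that $T\otimes\Q$ is a line over $K$. For a finite idele $s$ of $K$, let $u_s$ act as $s/\bar s$ on $T\otimes\mathbb A_f$ and trivially on $h$.

\begin{Proposition}\label{cm}
Suppose that $u_s$ preserves $\hat L$ and $\psi(u_s)=1$. Then every $\sigma\in\Gal(\bar\Q/K)$ which restricts to $\art(s)$ on $K^{\rm ab}$ lifts to $\Gamma(G)$.
\end{Proposition}
\begin{proof}
Let $\sigma_*\colon H^2(X,\hat\Z(1))\to H^2(X^\sigma,\hat\Z(1))$ be the natural isometry. We use the main theorem of complex multiplication for $K3$ surfaces (\cite{Ri}, see also \cite{Va}). With a suitable normalization of the Artin map, it gives a Hodge isometry $\eta\colon T\otimes\Q\to T(X^\sigma)\otimes\Q$ such that $\sigma_*=\eta\circ u_s$ on $T\otimes\mathbb A_f$.

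Choose $c\in O(\Lambda_G)$ which commutes with $G$ and such that $u_s\oplus c$ preserves $\hat\Lambda$. The isometry $\sigma_*\circ(u_s\oplus c)^{-1}$ is integral at every prime. It is rational on $\NS(X)$ and equals $\eta$ on $T$. Hence it is an integral Hodge isometry. It is $G$-equivariant and sends $h$ to $h^\sigma$, so the Torelli theorem gives the lift.
\end{proof}

Let $\mathcal O_d$ be the order of discriminant $-d$ and $K_d$ its ring class field, so that $\Gal(K_d/K)=\Pic(\mathcal O_d)$.

\begin{Lemma}\label{units}
Suppose that $\SO(T)$ acts faithfully on $A_T$. Then the elements of $\Gamma(H)$ which act trivially on $\NS(X)$ and on $K_d$ form an open normal subgroup $\Gamma_0$, which maps isomorphically onto $\Gal(\bar\Q/K_d)$.
\end{Lemma}
\begin{proof}
The order $\mathcal O_d$ preserves $T$ and $T^\vee$, and $\sqrt{-d}\,T^\vee=T$. For a unit $s$ of $\hat{\mathcal O}_d$ we have $s-\bar s\in\sqrt{-d}\,\hat\Z$, so $u_s$ acts trivially on $A_T$. Thus we can take $c=1$ in the previous proof, which shows surjectivity. By the hypothesis, $\Aut(X)$ acts faithfully on $\NS(X)$, which shows injectivity.
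\end{proof}

\begin{Lemma}\label{reduce}
Let $p>11$. Let $G$ be a finite symplectic group acting on a polarized $K3$ surface $(X,h)$ over $\bar\Q_p$ of Picard number $20$. Suppose that $G$ commutes with a $\sigma$-semilinear automorphism $\Phi$ of $(X,h)$, where $\sigma\in\Gal(\bar\Q_p/\Q_p)$ induces the Frobenius of $\bar\F_p$ or its inverse. Then $G$ is realized over $\F_p$.
\end{Lemma}
\begin{proof}
By \cite[Corollary 0.5]{Ma}, $X$ has good reduction over a finite Galois extension $E$ of $\Q_p$. We may assume that $h$, $G$ and $\Phi$ are defined over $E$. Then $\Phi$ has finite order on $X_E$, because it fixes $h$.

The special fibre $X_0$ is not ruled, so its valuation on $E(X)$ is preserved by $G$ and $\Phi$ \cite{MM}. Hence $G$ and $\Phi$ act on the function field of $X_0$, and so on the $K3$ surface $X_0$. The action of $G$ is symplectic. Its kernel fixes the residue field and a uniformizer, so it is a $p$-group and therefore trivial. After a finite extension of the constant field, $\Phi$ is a descent datum to $\F_p$ which commutes with $G$.
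\end{proof}

\section{Actions over the real and the rational numbers}\label{zero}
\subsection{Three obstructions}

\begin{Proposition}\label{realobs}
None of $Q_{16}$, $2\times Q_8$ and $T_{96}$ is realized over $\R$.
\end{Proposition}
\begin{proof}
Suppose that one of these groups commutes with an antiholomorphic involution $c$. Finite subgroups of $\SL_2(\R)$ are cyclic. So it suffices to find a non-cyclic subgroup which has a fixed point in common with a commuting antiholomorphic involution.

For $Q_{16}$, the two points in Lemma \ref{Q16} are distinguished by a real number, so $c$ fixes them.

In the other two cases, let $z$ be the common square of the twelve elements of order $4$, and let $\Sigma$ be the set of its eight fixed points. No other involution has a fixed point in $\Sigma$.

Let $G=\la w\times Q_8$. By \eqref{fix} and Burnside's lemma, $G$ has $(2\cdot8+12\cdot4)/16=4$ orbits on $\Sigma$. Since $w$ acts freely on $\Sigma$, each orbit has length $2$ and stabilizer isomorphic to $Q_8$. Any two of the stabilizers share an element of order $4$. If two of them were equal, some element of order $4$ would thus have six fixed points. So each stabilizer has exactly two fixed points, which $w$ exchanges. Either $c$ or $cw$ fixes them.

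Let $G=T_{96}$. The group $Q_8*Q_8$ has $64/32=2$ orbits on $\Sigma$. A stabilizer has only one involution, so it lies in one of the two factors $Q_8$. Hence both orbits have length $4$, and each factor has exactly four fixed points. An element $t$ of order $3$ normalizes both factors. It fixes exactly one of the four points, because $tz$ has only two fixed points. So $Q_8:\la t$ has a unique fixed point, and $c$ fixes it.
\end{proof}

\subsection{Subgroups of the Mukai groups}\label{groups}
Let $P$ be the group of upper unitriangular $3\times3$ matrices over $\F_4$, with multiplication
\[
(a,b,c)(a',b',c')=(a+a',\,b+b',\,c+c'+ab').
\]
Its centre is $Z(P)=\{a=b=0\}$, and $(a,b,c)^2=(0,0,ab)$. Let $t(a,b,c)=(\omega a,\omega b,\omega^2c)$, where $\omega$ generates $\F_4^\times$, and let $F\colon a\mapsto\bar a$ be the field automorphism. The group $P:\la{t,F}$ is the stabilizer of a flag in $\mathrm{P\Sigma L}_3(\F_4)\subset M_{23}$. It has order $384$ and five orbits, so it is $F_{384}$. The subgroup $S=P:\la F$ is a Sylow $2$-subgroup of $M_{23}$.

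We also recall that $T_{192}=(Q_8*Q_8):\fS_3$ is the Weyl group of $\mathsf D_4$. A transposition in $\fS_3$ exchanges the two factors $Q_8$, and a $3$-cycle acts non-trivially on both.

\begin{Proposition}\label{subgroups}
In Theorem \ref{mainQ}, (iii) implies (iv).
\end{Proposition}
\begin{proof}
Let $H$ satisfy (iii). We may assume that $H$ lies in $F_{384}$, $M_{20}$ or $T_{192}$. We use that $T_{48}$ contains $QD_{16}$ and $Q_8:3$. We also use that $\fA_{4,4}$ contains $2\times\fS_4$ and the group $2^4:\fS_3$ in which a $3$-cycle acts without fixed points.

\emph{Step 1: $H\subset S$.} Let $W$ be the image of $H\cap P$ in $P/Z(P)=\F_4^2$. If $H\not\subset P$, then $W$ is stable under $F$. Consider the homomorphisms $\alpha,\beta,\varepsilon\colon S\to\F_2$, where $\alpha=\Tr a$, $\beta=\Tr b$ and $\ker\varepsilon=P$. The kernels of $\alpha$ and $\alpha+\varepsilon$ are split extensions of $\{a=0\}\cong2^4$ by $2^2$ and by $4$. In both cases the norm element sends $(0,b,c)$ to $(0,0,\Tr b)$, so the module $2^4$ is free. The kernels are therefore $2\wr2^2$ and $2\wr4$, and the same holds for $\beta$ and $\beta+\varepsilon$.

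Suppose that $W$ does not project onto the $a$-axis. After conjugating by a power of $t$ in the case $H\subset P$, the map $\alpha$ vanishes on $H\cap P$. So $H$ lies in $\ker\alpha$ or $\ker(\alpha+\varepsilon)$. The $b$-axis is treated in the same way.

Suppose now that $W$ projects onto both axes. For $\mu\ne0$, the preimage in $P$ of the graph $b=\mu a$ is $4^2$, and that of $b=\mu\bar a$ is $2\times Q_8$. If $|W|\ge8$, then the commutators in $H\cap P$ generate $Z(P)$. Moreover $W$ contains a hyperplane $\Tr(\lambda a+\lambda'b)=0$ with $\lambda\lambda'\neq0$, and with it the graph $b=\bar\lambda\bar a/\lambda'$. This contradicts (iii). So $W$ is one of the six graphs, and $H\cap P$ is $4^2$ or $Q_8$. We may assume $H\not\subset P$, and then $\mu=1$.

If $H\cap P=Q_8$, then $H$ induces an outer automorphism on it. So $H$ is $QD_{16}$ or the excluded group $Q_{16}$. If $H\cap P=4^2$, then $S/4^2\cong D_4$, and its two involutions outside $P/4^2$ are conjugate. So $H$ is conjugate to $4^2:\la F\subset4^2:\fS_3$.

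In particular, a subgroup of $S$ of order $64$ and exponent $4$ which satisfies (iii) is $2\wr2^2$. This applies to a Sylow $2$-subgroup of $T_{192}\subset\GL_4(\Q)$. It also applies to one of $H_{192}$, which is realized over $\R$ by Realization \ref{easy} below. Thus $2\wr2^2\subset H_{192}$, and the proposition holds for all $2$-groups.

\emph{Step 2: $H\subset F_{384}$ and $3$ divides $|H|$.} We may assume $t\in H$. Then $W$ is an $\F_4$-subspace, and it is proper by (iii). So $H\cap P$ is one of $1$, $2^2$, $2^4$, $4^2$. Since $t$ acts on $P$ without fixed points, the normalizer of $\la t$ in $H$ is a complement. Hence $H$ embeds into $2^4:\fS_3$ or $4^2:\fS_3$.

\emph{Step 3: $H\subset M_{20}$.} The subgroup $H$ is proper, because $P\subset M_{20}$. The maximal subgroups are $\fA_5$, $2^4:D_5$, $2^4:\fS_3$ and $P:\la t\subset F_{384}$.

\emph{Step 4: $H\subset T_{192}$ and $3$ divides $|H|$.} We may assume that $H$ contains a $3$-cycle of $\fS_3$. It makes $(Q_8*Q_8)/\la z$ a plane over $\F_4$, where $\la z$ is the centre. Since $T_{96}\not\subset H$, the image of $H\cap(Q_8*Q_8)$ is zero or a line. If the preimage of this line is a factor $Q_8$, then $H=Q_8:3$. Otherwise the preimage is elementary abelian and $H$ embeds into $2\times\fS_4$.
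\end{proof}

\subsection{Explicit realizations}
A finite group defined over $\Q$ acts on the $2$-form through $\pm1$. On a complete intersection, a linear map acts on it by its determinant divided by its determinant on the equations.

\begin{Realization}[$\fA_6$, $\fS_5$, $N_{72}$, $H_{192}$]\label{easy}
Consider the surfaces
\begin{gather*}
\textstyle\sum_1^6x_i=\sum_1^6x_i^2=\sum_1^6x_i^3=0,\\
\textstyle\sum_1^5x_i=\sum_1^5x_i^3=0,\quad \sum_1^5x_i^2=w^2,\\
\textstyle\sum_1^3x_i=\sum_1^3y_i=x_1x_2x_3+y_1y_2y_3=0,\quad\sum_1^3(x_i^2+y_i^2)=w^2,\\
x_1^2+x_3^2+x_5^2=x_2^2+x_4^2+x_6^2,\quad x_1^2+x_4^2=x_2^2+x_5^2=x_3^2+x_6^2.
\end{gather*}
Up to a linear change of coordinates, they are Mukai's models of the four groups \cite{Mu}. Signed permutations give actions of $\fS_6$, $\fS_5\times2$, $N_{72}\times2$ and $2^5:D_6$ over $\Q$. Their symplectic subgroups are $\fA_6$, $\fS_5$, $N_{72}$ and $H_{192}$.
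\end{Realization}

\begin{Realization}[$2\wr4$]\label{quartic}
Identify $\Q^4$ with $\Q(i)^2$. The surface $\operatorname{Re}u^4=\operatorname{Re}v^4$ is a form of the Fermat quartic. The $\Q$-linear maps which send $(u,v)$ to
\[
(iu,v),\qquad(\bar u,v),\qquad(v,u),\qquad((1+i)u,(1+i)v)
\]
generate a group of $128$ automorphisms. The last one is antisymplectic, so the symplectic subgroup has order $64$. The map $(u,v)\mapsto((1+i)\bar u,(1+i)v)$ has determinant $-4$ and multiplies the equation by $-4$. It is thus symplectic, and it has order $8$. By Propositions \ref{realobs} and \ref{subgroups}, the symplectic subgroup is $2\wr4$.
\end{Realization}

\begin{Realization}[$4^2:\fS_3$]
Identify $\Q^6$ with $\Q(i)^3$ and consider the three quadrics $\operatorname{Im}u_j^2=\operatorname{Re}u_{j+1}^2$, $j\in\Z/3$. On their intersection we can write $u_j^2=x_j+ix_{j+1}$. The six lines $x_j\pm ix_{j+1}=0$ are tangent to the conic $\sum x_j^2=0$. So no three of them meet, and the surface is smooth.

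Let $t$ be the cyclic shift and $g(u)=(iu_1,i\bar u_2,\bar u_3)$. Both are symplectic. The maps $g$ and $tgt^{-1}$ anticommute, and they generate a group $4^2$ of automorphisms. The map $u\mapsto(1+i)(\bar u_1,\bar u_3,\bar u_2)$ induces the transposition of $x_1$ and $x_2$. Since $u\mapsto iu$ is antisymplectic, either this map or $i$ times it is symplectic. We obtain a symplectic extension of $\fS_3$ by $4^2$ in which $t$ acts without fixed points. It is $4^2:\fS_3$.
\end{Realization}

\subsection{Realizations by descent}\label{bydescent}
We use the notation of Section \ref{descent} and write $e_1,e_2,e_3$ for the basis of $L$ in Table \ref{inv}. Lemma \ref{units} applies in all five cases below. If $e_1^2=2$, then $x\mapsto(x.e_1)e_1-x$ is an involution of $\Lambda$ which commutes with $G$. By Lemma \ref{torelli}, it gives a real structure on $X_h$ commuting with $G$ whenever $h\perp e_1$.

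\begin{Realization}[$L_2(7)$]
Take $T=\la{e_1,e_2}$. Then $d=7$ and $K_d=K$. The group generated by $\Gamma_0$ and the real structure is a section of \eqref{gamma}.
\end{Realization}

\begin{Realization}[$2^4:D_5$]\label{M20}
The diagonals of a regular icosahedron give six linear forms $\ell_j$ on $\C^3$, any three of which are independent. Eliminating $x$ from $u_j^2=\ell_j(x)$ gives a smooth intersection of three quadrics with a monomial action of $2^5.\fA_5$. The commutator subgroup $G$ is symplectic of order at least $960$, so $G=M_{20}$. The antisymplectic involution $u_1\mapsto-u_1$ normalizes $G$ and commutes with a subgroup $H=2^4:D_5$. It acts on $L$ as the half-turn about a vector of square $8$.

All vectors of square $8$ lie in $T=\la{e_1,e_2}$. So for $h\perp T$, this involution of $\Lambda$ gives a real structure on $X_h$ which commutes with $H$. Here $d=16$ and $K_d=K=\Q(i)$, and we obtain a section as before. Note that $\Gamma_0$ alone realizes $M_{20}$ over $\Q(i)$.
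\end{Realization}

In the remaining three cases $\Pic(\mathcal O_d)$ has order $2$, and the stabilizer of $h$ in $\SO(L)$ is generated by the half-turn $\tau$ about $h$. We have $\tau=u_s$ for the principal idele $s=\sqrt{-d}$. If $\psi(\tau)\ne1$, then the group $Z$ in \eqref{gamma} is the centre of $G$. We write $\tau_\ell\in\SO(\hat L)$ for the element which is $\tau$ at the prime $\ell$ and $1$ elsewhere.

\begin{Realization}[$M_9$]
Take $h\in\mathsf A_2[6]$ with $h^2=36$. Then $T=\la{2,12}$ and $d=24$.

The surface $X_{e_1}$ is Mukai's double plane, and $G$ acts irreducibly on $\PP^2$. So the centralizer of $G$ in $\PGL_3(\C)$ embeds into $\Hom(G,\mu_3)=1$. By Lemma \ref{torelli}, $\psi$ is non-trivial on the rotation of order $3$ about $e_1$. Since $\tau$ inverts this rotation, $\psi(\tau)\neq1$ and $\psi$ maps onto $\Out(M_9)=\fS_3$.

The group $O(A_L)$ is the product of the orthogonal groups of the $2$-part and the $3$-part. Their images in $\fS_3$ commute and generate it, so one of them is trivial. Hence $\psi(\tau_\ell)=1$ for $\ell=2$ or $\ell=3$. In either case, the idele $s$ which is $\sqrt{-6}$ at $\ell$ and $1$ elsewhere generates $\Pic(\mathcal O_{24})$, and $u_s=\tau_\ell$. By Proposition \ref{cm}, Lemma \ref{units} and the real structure, the last map in \eqref{gamma} is surjective. As $Z=1$, it is an isomorphism.
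\end{Realization}

\begin{Realization}[$T_{48}$]
Take $h\in\mathsf A_2[8]$ with $h^2=48$. Then $T$ has an orthogonal basis $e_1,f$ with $f=\sqrt{-8}\,e_1$. We have $d=32$ and $L=T+\Z\,(f+h)/2$.

The surface $X_{e_1}$ is Mukai's double plane. The group $G=\GL_2(\F_3)$ has a unique fixed point in $\PP^2$, where an element of order $8$ has the non-real trace $\pm\sqrt{-2}$. So no antiholomorphic automorphism of $\PP^2$ commutes with $G$. As $\tau(e_1)=-e_1$, Lemma \ref{torelli} shows that $\psi(\tau)$ generates $\Out(G)\cong2$.

The idele $s$ which is $1+\sqrt{-2}$ at $2$ and $1$ elsewhere generates $\Pic(\mathcal O_{32})$. At $2$ we have $u_s=(-1+\sqrt{-8})/3$ and $u_s(f)-f=-(4f+8e_1)/3$. So $u_s$ preserves $\hat L$. One of $u_s$ and $\tau u_s$ lies in $\ker\psi$. Hence $\Gamma(G)$ is a central extension of $\Gal(\bar\Q/\Q)$ by $Z\cong2$.

Its class lies in $H^2(\Q,\Z/2)=\operatorname{Br}(\Q)[2]$. By Lemma \ref{units}, the class is inflated from $\Gal(K_d/\Q)$. Since $K_d$ is unramified at odd primes, it vanishes there. It vanishes at infinity because of the real structure. By the reciprocity law it vanishes at $2$ as well, so the extension splits.
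\end{Realization}

\begin{Realization}[$\fA_{4,4}$]
Take $h=2e_3-e_1$. Then $T=\la{e_1,e_2}$ and $d=48$. The group $\SO(L)$ is generated by $\tau$ and the quarter-turn $R\colon e_2\mapsto e_3\mapsto e_1-e_2$ about $e_1$. The axes of its half-turns are $e_1$ and vectors of square $12$ or $24$.

With $\zeta$ a primitive third root of unity, Mukai's model is the octic
\[
x_0^2+\zeta^jx_1^2+\zeta^{2j}x_2^2=\sqrt3\,y_j^2\qquad(j=0,1,2).
\]
The group $G$ acts monomially on $x$ and on $y$, so it commutes with the antisymplectic involution $y\mapsto-y$. Hence the polarization is $\pm e_1$, and this involution acts on $L$ as $R^2$. It gives a real structure on $X_h$ commuting with $G$.

A subgroup $3^2\subset G$ acts on the net of quadrics by two matrices with commutator $\zeta$. So no antiholomorphic automorphism of the polarized octic commutes with $G$. By Lemma \ref{torelli},
\begin{equation}\label{nontriv}
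\psi(\tau)\ne1\qquad\text{and}\qquad\psi(\tau R)\neq1 .
\end{equation}

Next we determine $\ker\psi$. By \eqref{fix} and the Lefschetz formula, $\Lambda_G\otimes\Q$ is the sum of five distinct absolutely irreducible representations, of degrees $2,2,3,3,9$. So $\ker\psi$ is an elementary abelian $2$-group. Its index is at most $4$, since $\Aut(G)=\fS_4\wr2$.

Write $O(A_L)=O_{(2)}\times O_{(3)}$ for the decomposition by primes. The map $R^2-1$ sends the first vector of the dual basis to $(e_2+e_3-e_1)/6$. So both components of $R$ have order $4$, and $\ker\psi$ projects to a proper subgroup of each factor. Therefore $\ker\psi$ is a product of two subgroups of index $2$.

We can thus write $\psi=(\psi_2,\psi_3)$ with characters $\psi_\ell\colon O_{(\ell)}\to\{\pm1\}$, and $\psi(R)=(-1,-1)$. By \eqref{nontriv}, $\psi(\tau)$ is $(1,-1)$ or $(-1,1)$. So one of $\tau_2$ and $\tau\tau_2$ lies in $\ker\psi$. The idele $s$ which is $\sqrt{-3}$ at $2$ and $1$ elsewhere generates $\Pic(\mathcal O_{48})$, and $u_s=\tau_2$. As for $M_9$, the last map in \eqref{gamma} is an isomorphism.
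\end{Realization}

\subsection{Proof of Theorem \ref{mainQ} and Corollary \ref{bound}}
\begin{proof}[Proof of Theorem \ref{mainQ}]
Clearly (i) implies (ii). Propositions \ref{realobs} and \ref{subgroups} show that (ii) implies (iii) and (iii) implies (iv). The realizations above show that (iv) implies (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{bound}]
The symplectic subgroup has index at most $2$. The orders of the groups in Theorem \ref{mainQ}(iv) are at most $360$, and their least common multiple is $2^6\cdot3^2\cdot5\cdot7$. Realizations \ref{easy} and \ref{quartic} give groups of order $720$ and $128$.
\end{proof}

\section{Actions in positive characteristic}\label{positive}
Throughout this section $p>11$.

\subsection{Mukai groups}
\begin{Lemma}\label{outer}
For $G=T_{192}$ and $G=F_{384}$ we have $\psi(\SO(L))=\Out(G)$. For $G=M_{20}$ the subgroup $\psi(\SO(L))$ has index $3$.
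\end{Lemma}
\begin{proof}
We first show that $\psi$ is injective on $\SO(L)$. The groups $F_{384}$ and $M_{20}$ have trivial centre and contain $2\times Q_8$. An involution in the kernel would thus give a real structure commuting with $G$, which contradicts Proposition \ref{realobs}.

For $T_{192}$, a non-trivial normal subgroup of $D_6$ contains a non-trivial rotation about $e_1$. If this lay in $\ker\psi$, a non-symplectic automorphism of Mukai's quartic $X_{e_1}$ would commute with $G$. But $G$ acts irreducibly on $\PP^3$, so its centralizer embeds into $\Hom(G,\C^\times)\cong2$. The centralizer is therefore the centre of $G$.

It remains to bound $\Out(G)$. An automorphism of $T_{192}$ is determined by its restriction to $Q_8*Q_8$, up to $\Hom(\fS_3,\Z/2)$. The class of this restriction normalizes $\fS_3$ in $\Out(Q_8*Q_8)=\fS_3\wr2$, and the normalizer is a proper subgroup. So $|\Out(T_{192})|\le2\cdot36/6=12$.

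Every outer automorphism of $F_{384}$ has a representative which is the identity on $\la{t,F}$, the normalizer of $\la t$. It acts on $P/Z(P)$ by a matrix in $\GL_2(\F_2)$ which preserves the pair of axes. If this matrix is trivial, the automorphism is given by one of the four $\fS_3$-homomorphisms $P/Z(P)\to Z(P)$. So $|\Out(F_{384})|\le8$.

Finally $|\Out(M_{20})|=|H^1(\SL_2(\F_4),\F_4^2)|\cdot[\Gamma\mathrm L_2(\F_4):\SL_2(\F_4)]=4\cdot6$.
\end{proof}

\begin{Proposition}\label{mukaip}
Every Mukai group is realized over $\F_p$.
\end{Proposition}
\begin{proof}
For the eight groups which are realized over $\Q$, apply Lemma \ref{reduce}. The same works for $M_{20}$ and $p=13$, by Realization \ref{M20}.

In the other cases, write $\SO(L\otimes\Q)=B^\times/\Q^\times$ for a definite quaternion algebra $B$, and identify $\SO(L\otimes\Z_p)$ with $\PGL_2(\Z_p)$. Let $U$ be the kernel of $\psi$ on $\SO(\hat L)$. We claim that there is an element
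\begin{equation}\label{loop}
\gamma\in\SO(L\otimes\Q)\cap U\,\sm{p&0\\0&1}\,U,
\end{equation}
where the matrix is placed at $p$. Since $L$ is unique in its genus,
\[
\mathcal C=\SO(L\otimes\Q)\backslash\SO(L\otimes\mathbb A_f)/U=\psi(\SO(L))\backslash\psi(\SO(\hat L)).
\]
By Lemma \ref{outer}, this set has one element, or $G=M_{20}$ and it has three. The Hecke operator $T_p$ acts on the functions on $\mathcal C$ and commutes with the transitive action of $\SO(\hat L)$. So its diagonal entries are equal, and the claim says that they are non-zero. This is clear if $|\mathcal C|=1$.

Let $|\mathcal C|=3$. A one-dimensional automorphic representation of $B^\times/\Q^\times$ is a quadratic character. If it defines a function on the homogeneous set $\mathcal C$ of odd order, this function is constant. So the two other eigenfunctions correspond to cusp forms of weight $2$ \cite{JL}. Their eigenvalues have absolute value at most $2\sqrt p$ \cite{De}. The trace of $T_p$ is at least $p+1-4\sqrt p$, which is positive for $p\ge17$. This proves \eqref{loop}.

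Let $h$ span the axis of the rotation $\gamma$, and let $K\subset B$ be the associated quadratic field. Then $\gamma$ acts on $T$ as $x/\bar x$, where $x\in K$ lies in $M_2(\Z_p)$ and its norm has valuation $1$ at $p$. So $\Z_p[x]$ is the maximal order of $K\otimes\Q_p$, and $x$ generates a prime $\mathfrak p$ of norm $p$ in it.

Let $\pi$ be an idele which is a uniformizer at $\mathfrak p$ and $1$ elsewhere, and put $s=x\pi^{-1}$. Then $u_s$ equals $\gamma$ away from $p$ and is integral at $p$. So $u_s\in U$. The element $\art(s)=\art(\pi)^{-1}$ comes from the decomposition group at $\mathfrak p$, and it induces the Frobenius or its inverse. Now apply Proposition \ref{cm} and Lemma \ref{reduce}.
\end{proof}

\subsection{Groups with four orbits}
Let $X$ be the superspecial $K3$ surface over $\bar\F_p$ and $N=\NS(X)$. This is the unique even lattice of signature $(1,21)$ whose discriminant form is the anisotropic plane over $\F_p$. The two isotropic lines of $A_N\otimes\bar\F_p$ are conjugate over $\F_{p^2}$. One of them is the kernel of $N\otimes\bar\F_p\to H^2_{\rm dR}(X)$ \cite{Og1}, and we call it the period.

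We use two facts. By the crystalline Torelli theorem \cite{Og2}, an isometry which respects ample cones and periods is induced by a unique isomorphism. An automorphism is symplectic if and only if it acts trivially on $A_N$ \cite[Theorem 3.1]{OS}.

\begin{Lemma}\label{frob}
Let $G\subset O(N)$ be a finite group which acts trivially on $A_N$, such that $N_G$ is negative definite without roots. Then $G$ is realized over $\F_{p^2}$.

Suppose that $\phi\in O(N)$ fixes a vector $a\in N^G$ with $a^2>0$ and has determinant $-1$ on $A_N$. Then every subgroup $H\subset G$ which commutes with $\phi$ is realized over $\F_p$.
\end{Lemma}
\begin{proof}
Choose a Weyl chamber which meets $N^G\otimes\R$ and, for the second statement, has $a$ in its closure. We may take it to be the ample cone. Then $G$ acts symplectically on $X$.

There is a unique element $w$ of the Weyl group such that $w\phi$ preserves the ample cone. It fixes $a$, acts trivially on $A_N$, and commutes with $H$ by uniqueness. So we may assume $w=1$. The Frobenius twist of $X$ has the same lattice and ample cone, and its period is the other isotropic line. Since $\phi$ exchanges the two lines, it is induced by a Frobenius-semilinear automorphism $\Phi$ of $X$ which commutes with $H$.

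The isometry $\phi$ has finite order because it fixes $a$. So some power of $\Phi$ agrees with the Galois action for a model of $X$ over a finite field over which $N$ is defined. Hence $\Phi$ is a descent datum. For the first statement, use the identity of $N$ and the square of the Frobenius.
\end{proof}

Let $\cN$ be the positive definite Niemeier lattice with orthogonal roots $\alpha_1,\dots,\alpha_{24}$. It is generated by the roots and the vectors $\frac12\alpha_W$ for the words $W$ of the Golay code, where $\alpha_W=\sum_{j\in W}\alpha_j$. Let $G\subset M_{24}$ be a group in Table \ref{four}, and put $A=A_{\cN^G}$. Through $\cN$ we identify the group $A$ with $A_{\cN_G}$.

The lattice $\cN^G$ is spanned by the $\alpha_O$ for the four orbits $O$ and the $\frac12\alpha_W$ for the invariant words $W$. In the table, bars separate the minimal invariant words, and these give an orthogonal decomposition of $\cN^G$. Changing the signs of all roots in one orbit is an isometry of $\cN$ which commutes with $G$. We call products of such isometries \emph{sign changes}.

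The third column of the table decomposes $A$ into orthogonal summands, each of which can be negated separately by a sign change. To see this, note that the odd part of $A$ is that of $\bigoplus_O\la{2|O|}$, and that an orbit of odd length acts trivially on the $2$-part. A number $n$ stands for a cyclic summand of order $n$. If its $2$-part is generated by an element $y$ of order $8$, the subscript is the \emph{type} $8q(y)\bmod8$. The type determines the form on $\la y$. For odd $m$, the lattice $\la{8m}$ has type $m$.

\begin{table}[ht]
\small\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|c|}
\hline
$G$&orbit lengths&$A$&$M_0$\\\hline
$\fA_7$&$1+7\mid1+15$&$7\oplus15$&$\pm\sm{2&1\\1&-52},\ \pm\sm{14&7\\7&-4}$\\
$M_{10}$&$1+1+10\mid12$&$20\oplus6$&$\pm\la{2,-60},\ \pm\la{6,-20}$\\
$3^2:QD_{16}$&$1+2+9\mid12$&$4\oplus9\oplus6$&$\pm\la{6,-36}$\\
$2^3:L_2(7)$&$1+7\mid8\mid8$&$7\oplus4\oplus4$&$\pm\la{4,-28}$\\
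$2^2.\fA_{4,4}$&$1+3+4\mid16$&$3\oplus8_5\oplus8_1$&$\pm\la{8,-24}$\\
$\fS_6$&$2+6\mid1+15$&$A_{\mathsf A_2[2]}\oplus15$&$\pm\sm{12&6\\6&-12}^*$\\
$M_{20}:2$&$1+2+5\mid16$&$4\oplus5\oplus8_1$&$\pm\la{8,-20}^*,\ \pm\la{40,-4}^*$\\
$2^4:\fS_{3,3}$&$1+3+12\mid8$&$3\oplus24_7\oplus4$&$\pm\la{24,-12}^*$\\
&$2+3+3\mid16$&$4\oplus3\oplus3\oplus8_1$&$\pm\la{24,-12}^*$\\
$2^4:\fA_6$&$1+1+6\mid16$&$12\oplus8_1$&$\pm\la{8,-12}$\\
$M_{21}$&$1+1+1+21$&&\\\hline
\end{tabular}
\medskip
\caption{The maximal groups with four orbits. A star means that the two signs give isometric lattices.}\label{four}
\end{table}

For $2^4:\fS_{3,3}$ we use two embeddings into $M_{24}$. The two stabilizers are indeed isomorphic. Each is an extension of $\fA_{4,4}$ by an outer involution which fixes the two constituents of degree $2$ of the permutation representation, and $\Out(\fA_{4,4})$ contains only one such involution.

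\begin{Lemma}\label{glue}
Let $G\ne M_{21}$ be in Table \ref{four}, and suppose that the product of the orbit lengths is not a square modulo $p$. Then there is a lattice $M=M_0[p]$, with $M_0$ as in the table, such that $q_M\cong q_{\cN^G}\oplus(-q_N)$.
\end{Lemma}
\begin{proof}
The lattice $\cN^G\otimes\Z_\ell$ splits off a unimodular hyperbolic plane for every prime $\ell$. For $\ell=2$, take the span of $\frac12\sum\alpha_j$ and $\alpha_O$ for an orbit of odd length; its determinant is $-1$ modulo $8$. For odd $\ell$, either three orbit lengths are prime to $\ell$, or $\ell=3$ and two of them have product $-1$ modulo $3$.

So the local conditions in \cite[Theorem 1.10.1]{Ni2} for signature $(1,1)$ hold at all $\ell\ne p$. At $p$ the condition is our hypothesis. The signature of the form is $4+20\equiv0\bmod8$. Hence $M$ exists, and $M=M_0[p]$ with $A_{M_0}\cong A$ as groups.

Divide $M_0$ by the smaller invariant factor of $A$. In the order of the table, we obtain a primitive binary quadratic form of discriminant $105$, $120$, $24$, $28$, $12$, $5$, $40$, $8$ or $24$. For $\fS_6$ we use here that $q$ is integral on the $2$-part of $A$. Each of these discriminants has one class per genus, and the table lists all classes.
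\end{proof}

Gluing $M$ and $\cN_G$ along $A$ gives $N[-1]$, and $G$ acts on it as required in Lemma \ref{frob}. We are free to change the gluing map by $O(A)$. Let $r\in O(M)$ be the reflection in the first basis vector. It has determinant $-1$ on $A_N$, and one of $\pm r$ fixes a vector of positive square in $N$. Lemma \ref{frob} now gives the following criterion.

\begin{Corollary}\label{crit}
Suppose that an isometry of $\cN_G$ commutes with $H\subset G$ and that its image in $O(A)$ is conjugate to that of $r$. Then $H$ is realized over $\F_p$.
\end{Corollary}

We need one observation. Suppose that the $2$-part of $A$ is an orthogonal sum $\la x\oplus\la y$, with $x$ of order $4$ and $y$ of order $8$. Every element $y'$ of order $8$ spans an orthogonal summand. Let $r_{y'}$ be the involution which is $-1$ on $y'$ and $1$ on its complement. It depends only on $y'$ modulo $2A$. So there are exactly two such involutions, $r_y$ and $r_{x+y}$, and they are distinguished by the type of $y'$.

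\begin{Proposition}\label{eight}
Let $G$ and $p$ be as in Lemma \ref{glue}. If $G=2^4:\fA_6$, assume in addition that $p\equiv\pm1\bmod8$. Then $G$ is realized over $\F_p$.
\end{Proposition}
\begin{proof}
We show that $r$ is conjugate in $O(A)$ to a sign change. In the starred cases we may choose the sign of $M_0$.
\begin{itemize}
\item For $\fA_7$, the reflection is trivial on $A$ or negates exactly the $7$-part. For $M_{10}$, it is trivial or negates exactly the $3$-part. These are sign changes.
\item For $3^2:QD_{16}$, it is trivial on the $2$-part and negates the summand of order $3$ in a Jordan decomposition of the $3$-part. Such a decomposition is unique up to isometry.
\item For $2^3:L_2(7)$, it is given by an orthogonal splitting of $A_{\la{4,4}}$. Every such splitting agrees with the standard one modulo $2A$, so $r$ is a sign change.
\item For $2^2.\fA_{4,4}$, it is given by a splitting of the $2$-part whose two types $\pm p$ and $\mp3p$ differ by $4$. Both are of the form $a^2+5b^2$ modulo $8$, so they are $1$ and $5$.
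\item For $\fS_6$, it is non-trivial on the $2$-part, whose orthogonal group is $\fS_3$. It is a reflection of the $3$-part and trivial on the $5$-part. The same holds for the sign change on the orbit of length $6$. The two signs of $M_0$ give the two conjugacy classes of reflections of the $3$-part, so one of them works.
\item For $M_{20}:2$, the two signs give opposite types, so one of them gives $r_y$ on the $2$-part. The sign on the $5$-part can be changed separately.
\item For $2^4:\fS_{3,3}$ we have $p\equiv\pm3\bmod8$. Choose the first basis vector of square $24\epsilon p$, where $\epsilon=\pm1$ and $\epsilon p\equiv1\bmod3$. On the $3$-part, $r$ is then conjugate to the sign change on any orbit of length $3$ or $12$. Its type $3\epsilon p$ is $7$ or $1$. In the first case, use the orbit of length $12$ in the first embedding. In the second case, use orbits of length $3$ and $16$ in the second.
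\item For $2^4:\fA_6$ we have $q(x)=5/4$ and $q(y)=1/8$, so the possible types are $1$ and $3$. The type of $r$ is $\pm p$, and hence it is $1$. \qedhere
\end{itemize}
\end{proof}

\subsection{Subgroups of \texorpdfstring{$2^4:\fA_6$}{the group of order 5760}}
Let $G=2^4:\fA_6$ and let $6$ be a non-square modulo $p$. The case left open by Proposition \ref{eight} is $p\equiv\pm11\bmod24$. Here $r$ is trivial on the $3$-part of $A$, and on the $2$-part it is
\begin{equation}\label{mixed}
r_{x+y}\colon\quad x\mapsto x+4y,\qquad y\mapsto3y+2x .
\end{equation}
The orbit $V$ of length $16$ is an affine space over $\F_2$, on which $2^4$ acts by translations. We choose an origin and write $G=V:\fA_6$.

\begin{Proposition}\label{hadamard}
Let $p\equiv\pm11\bmod24$. The subgroups $V:L_2(5)$ and $V:(3^2:4)$ of $G$ are realized over $\F_p$, where $L_2(5)\subset\fA_6$ is transitive on the orbit of length $6$.
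\end{Proposition}
\begin{proof}
We use the following facts about the Golay code \cite[Chapters 10, 11]{CS}. The octads inside $V$ are the affine hyperplanes. An octad with four points in $V$ meets it in an affine plane. The sixteen octads whose part outside $V$ consists of the two fixed points meet $V$ in the translates of a set $\{Q=1\}$ of six points, where $Q$ is a non-degenerate quadratic form.

Call an octad \emph{special} if it has four points in $V$ and contains exactly one of the fixed points. The special octads and the sixteen octads generate the code. Indeed, their parts outside $V$ generate all even sets, and every hyperplane is a sum of two of the sixteen.

Let $B$ be any of the sixteen translates. Define $\theta$ to fix the roots outside $V$ and
\[
\theta(\alpha_v)=\tfrac14\alpha_V-\tfrac12\alpha_{B+v}\qquad(v\in V).
\]
Its matrix on $V$ is a symmetric Hadamard matrix divided by $4$. So $\theta$ is an orthogonal involution, and it fixes $\alpha_V$. We show that it preserves $\cN_G^\vee$, which is the orthogonal projection of $\cN$, and compute its action on $A$.

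The projection $y=\alpha_0-\frac1{16}\alpha_V$ of the root at the origin generates the summand $8_1$. We have $\theta(y)=\frac3{16}\alpha_V-\frac12\alpha_B$. So, up to sign, $\theta$ exchanges the projections of the roots in $V$ with those of the sixteen octads. The class of $\theta(y)+3y=3\alpha_0-\frac12\alpha_B$ has order $2$ and is orthogonal to $y$. Hence $\theta(y)=-3y+2x$ in $A$.

A special octad meets $V$ in a plane $\Pi=\{a,b,c,d\}$. We represent it by a vector of $\cN$ whose component on $V$ is $f=\frac12(\alpha_a+\alpha_b-\alpha_c-\alpha_d)$. Let $e$ be its projection, which is orthogonal to $y$ in $A$. Since $\Pi\cap B$ has odd order, $\Pi$ is non-degenerate for the bilinear form of $Q$.

Accordingly write $V=\Pi\times\Pi^\perp$. Up to a translation, $\theta$ is $(1-\frac12J)\otimes(1-\frac12J)$, where $J$ is the $4\times4$ matrix with all entries $1$. This map sends $f$ to $f-\frac12\alpha_Y+\frac14\alpha_V$ for the hyperplane $Y=\{a,b\}\times\Pi^\perp$. The vector $\frac12\alpha_Y-4\alpha_0$ lies in $\cN_G$, and translations act trivially on $A$. So $\theta(e)\equiv e-4y\bmod\cN_G$.

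Thus $\theta$ is an isometry of $\cN_G$. It is trivial on the $3$-part of $A$. The projections of the roots in the orbit of length $6$ have order $6$, so some $e$ has $2$-part $\pm x$. Hence $\theta(x)=x+4y$. The product of $\theta$ with the sign change on $V$ therefore induces \eqref{mixed}.

This product commutes with the translations and with the stabilizer of $B$ in $\fA_6$. The group $\fA_6$ has orbits of length $6$ and $10$ on the choices of $B$, with stabilizers $\fA_5$ and $3^2:4$. This $\fA_5$ is intransitive on $V\setminus\{0\}$, whereas the point stabilizer $\fA_5\subset M_{20}$ is transitive. So it is $L_2(5)$. Now apply Corollary \ref{crit}.
\end{proof}

\begin{Lemma}\label{octa}
A subgroup $H\subset2^4:\fA_6$ with four orbits contains $O_{48}$, or it is conjugate to a subgroup of one of the two groups in Proposition \ref{hadamard}.
\end{Lemma}
\begin{proof}
The transitive subgroups of $\fA_6$ are $\fA_4\subset L_2(5)$, $L_2(5)$, $3^2:4$, $\fS_4$ and $\fA_6$. If $H$ maps onto $\fA_6$, then $H=G$, since $16$ divides $|H|$. So we may assume that the image of $H$ is $\fS_4$.

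After applying an outer automorphism of $\fA_6$, we can identify $V$ with the even subsets of $\{1,\dots,6\}$ modulo complements, and $\fS_4$ with the stabilizer of $z=\{1,2\}$. Put $t=(345)$, $s=(12)(34)$ and $e=\{1,6\}$. Let $V_4\subset\fS_4$ be the normal four-group, and let $z^\perp\subset V$ consist of the even subsets of $\{3,4,5,6\}$. Then $E=z^\perp:V_4\cong Q_8*Q_8$ is the commutator subgroup $[V:V_4,\,t]$.

We may assume $t\in H$. Then $H=(H\cap E)\,H_1$, where $H_1$ is the normalizer of $\la t$ in $H$ and lies in $\la{z,e,t,s}$. The group $H_1$ maps onto $\fS_3$. It is not contained in $\la{z,t,s}$, because $H$ is transitive on $V$. Hence it contains $es$, which has order $4$ and square $z$.

The quotient $E/\la z$ is a plane over $\F_2[t]=\F_4$, and the semilinear involution $es$ fixes three of its five lines. Three lines have abelian preimage, namely $z^\perp$, $\la z\times V_4$ and the conjugate of the latter by $e$. The element $es$ exchanges the last two, so it normalizes both factors $Q_8$. Now $H\cap E$ is normalized by $t$ and $es$, and it maps onto $V_4$. So it contains a factor $Q_8$. Together with $t$ and $es$, this factor generates a double cover of $\fS_4$ in which all involutions lift to elements of order $4$. This is $O_{48}$.
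\end{proof}

\subsection{Two obstructions}
Let $k$ be a field of characteristic $p$ which does not contain $\F_{p^2}$. Choose $\sigma\in\Aut(\bar k/k)$ which acts non-trivially on $\F_{p^2}$.

\begin{Proposition}\label{noM21}
The group $G=M_{21}$ is not realized over $k$.
\end{Proposition}
\begin{proof}
Suppose that it acts on $X$ over $k$. Then $X_{\bar k}$ is superspecial, and $\sigma$ induces an isometry $\phi$ of $N$ which commutes with $G$. The period is stable under $\phi\otimes\sigma$, so $\phi$ has determinant $-1$ on $A_N$.

The lattice $N_G$ has rank $20$ and determinant $84$, and its $2$-adic symbol is $2_{\rm II}^{-2}$ (\cite{OS}, see \cite[Section 4.1]{Fri}). So $N^G=M_1[2p]$ for an even binary lattice $M_1$ of odd determinant, and $\phi$ is a reflection of $M_1$. The representation $N_G\otimes\Q$ is absolutely irreducible, so $\phi=\pm1$ on $N_G$. By gluing, $\phi$ is trivial on $M_1/2M_1$. Then $(1\pm\phi)/2$ split $M_1$ into two even lattices of rank one. This contradicts the fact that $\det M_1$ is odd.
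\end{proof}

\begin{Proposition}\label{noO48}
If $p\equiv\pm11\bmod24$, then $G=O_{48}$ is not realized over $k$.
\end{Proposition}
\begin{proof}
Here $3$ is a square modulo $p$ and $2$ is not. Suppose that $G$ acts on $X$ over $k$, and let $\Sigma$ be the set of eight fixed points of the central involution. Since $\sigma(\sqrt2)=-\sqrt2$, Lemma \ref{Q16} shows that $\sigma$ exchanges the two fixed points of a Sylow subgroup $Q_{16}$. So they have the same stabilizer, which is $Q_{16}$ or $G$.

In the first case they lie in different orbits of length $3$, as $Q_{16}$ is its own normalizer. The normal subgroup $Q_8$ then has six fixed points, which contradicts \eqref{fix}.

In the second case, \eqref{fix} shows that no element of order $3$ or $8$ fixes another point of $\Sigma$. So the other six points form one orbit with stabilizer $Q_8$. Outside $\Sigma$ there are $4\cdot4$ points with a stabilizer of order $3$, and they form one orbit. Hence $X_{\bar k}/G$ has singularities $2\mathsf E_7+\mathsf D_4+\mathsf A_2$.

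Its minimal resolution is a $K3$ surface which contains a root lattice of rank $20$ and determinant $48$. It has Picard number at least $21$, so it is supersingular. The orthogonal complement of the root lattice has rank $2$ and carries the $p$-part of the discriminant form. So the surface is superspecial, and the complement is $M_1[p]$ with $M_1$ anisotropic modulo $p$. But $-\det M_1$ is $3$ times a rational square, so it is a square modulo $p$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{mainp}}
\begin{proof}[Proof of Theorem \ref{mainp}]
By Propositions \ref{noM21} and \ref{noO48}, the groups in (i) and (ii) are not realized over $k$ if $\F_{p^2}\not\subset k$.

Conversely, let $G$ be realized over $\bar k$. If $G$ embeds into a Mukai group, it is realized over $\F_p$ by Proposition \ref{mukaip}. Otherwise, by Theorem \ref{known}, it is a subgroup with four orbits of a group $\tilde G\subset M_{23}$ in Table \ref{four} which acts on the superspecial surface. By Lemma \ref{frob}, $G$ is realized over $\F_{p^2}$.

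It remains to realize $G$ over $\F_p$ when neither (i) nor (ii) holds. The maximal subgroups of $M_{21}$ are the Mukai groups $M_{20}$, $\fA_6$, $L_2(7)$ and $M_9$. Hence $\tilde G\ne M_{21}$. Proposition \ref{eight} applies unless $\tilde G=2^4:\fA_6$ and $p\equiv\pm11\bmod24$. In that case $G$ does not contain $O_{48}$, and we conclude by Lemma \ref{octa} and Proposition \ref{hadamard}.
\end{proof}

\end{document}
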